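# Positive traces on quantized Coulomb branches

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the positive traces on the quantized Coulomb branch of an arbitrary pair $(G,N)$, in both the homological and the K-theoretic version, for all masses with $|\operatorname{Re}b|<\frac12$. In K-theory the Schur trace is the only positive trace up to scale, as predicted in the Schur quantization program of Gaiotto and Teschner. In homology a positive trace for the standard conjugation exists exactly when the theory is good or ugly. The positive traces are then the nonnegative Weyl-invariant Laurent polynomials supported in an explicit polytope. For quivers without loops we treat arbitrary masses, modulo traces on proper quotients.

## 1. Introduction

Let $\mathcal A$ be a complex algebra with an antilinear automorphism $\rho$. By a *trace* we mean a linear map $\tau:\mathcal A\to\mathbb C$ with $\tau(aa')=\tau(a'\rho^2(a))$. It is *semipositive* if $\tau(a\rho(a))\ge0$ for all $a$, and *positive* if the inequality is strict for $a\ne0$. It is *degenerate* if it is semipositive but not positive.

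Positive traces encode unitary short star-products [BPR, ES] and spherical unitary representations. They are the input for sphere quantization [G1] and Schur quantization [GT].

### 1.1. Previous results

For the Coulomb branches of Braverman–Finkelberg–Nakajima [BFN], the following was known.

* **Abelian groups.** In homology, positive traces were classified for $G=\mathbb C^\times$ by Etingof–Klyuev–Rains–Stryker [EKRS]. Klyuev [K2] treated all tori, as a step towards general $G$. In K-theory, he proved uniqueness for $G=\mathbb C^\times$ [K1].
* **Rank one.** Klyuev and Vulakh [KV] treated a subfamily of quantized type $D$ singularities. They also treated an algebra containing the pure K-theoretic Coulomb branches of $SL_2$ and $PGL_2$.
* **General $G$.** Zhang [Z] and Klyuev [K3] constructed the sphere trace of [GO] as a twisted trace for conical theories. The paper [K3] notes that this also works in K-theory.

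Positivity of these traces in general, and uniqueness in K-theory, are stated as open in [KV, §1]; see also [GT, §1.3] and [G2, §1]. We know of no earlier classification for general nonabelian $G$.

### 1.2. Notation

Let $G$ be a nontrivial connected reductive group. Let $T$ be a maximal torus, with Lie algebra $\mathfrak t$, coweight lattice $Y$, weight lattice $Y^\vee$, roots $\Phi$ and Weyl group $W$. Fix a rational $W$-invariant inner product.

Let $N$ be a direct sum of representations of $G$, each with a complex *mass*. List the nonzero weights $\xi_i$ of $N$ with multiplicity, let $b_i$ be their masses, and put $\ell_i=\xi_i+b_i$. A mass is *small* if $|\operatorname{Re}b|<\frac12$. The physical masses are purely imaginary.

We treat two cases together. In the second, $0<q<1$ and $\varpi=2\pi\mathrm i/\log q$.

| | 3d (homology, $\hbar=1$) | 4d (K-theory) |
|---|---|---|
| $X$ | $\mathfrak t$ | $\mathfrak t/\varpi Y\cong T$ |
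| $[s]$ | $s$ | $1-q^s$ |
| $\gamma(s)$ | $\Gamma(s)$ | $1/(q^s;q)_\infty$ |
| $\vartheta(s)$ | $\sin\pi s$ | $q^{-s/2}(q^s;q)_\infty(q^{1-s};q)_\infty$ |

In both cases $\gamma(s+1)=[s]\gamma(s)$ and $\vartheta$ is odd. Let $\mathcal O=\mathbb C[X]$, let $\mathbb K$ be its fraction field, and let $\Lambda=\mathcal O^W$. Let $\mathcal D=\bigoplus_{\lambda\in Y}\mathbb Ku^\lambda$, with $u^\lambda f(z)=f(z+\lambda)u^\lambda$. With $j$ running over $\frac12+\mathbb Z$, put
$$E_\lambda=\prod_i\prod_{\xi_i(\lambda)<j<0}[\ell_i+j],\qquad r^\lambda=E_\lambda u^\lambda,\qquad P_\lambda=r^\lambda r^{-\lambda}=\prod_i\prod_{j\text{ between }0\text{ and }\xi_i(\lambda)}[\ell_i+j].$$
The abelian Coulomb branch is $\mathcal B=\bigoplus\mathcal Or^\lambda$. Abelianization embeds the quantized Coulomb branch $\mathcal A=\mathcal A_{G,N}$ in $\mathcal D^W$. We write elements as $a=\sum a_\lambda r^\lambda$.

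Put $f^*(z)=\overline{f(-\bar z)}$. A *conjugation* is any antilinear automorphism $\rho$ of $\mathcal A$ that equals $*$ on $\Lambda$. For tori this is the class considered in [K2]. By Lemma 2.3, $\rho$ extends to $\mathcal D$, and
$$h_\lambda:=r^\lambda\rho(r^\lambda)\in\mathcal O^\times P_\lambda .$$

For $x\in\mathfrak t_{\mathbb R}$ let $C_x=\{z\in X:\operatorname{Re}z=x\}$, with the translate $dz$ of a fixed Haar measure on $C_0$. Finally, put
$$\delta=\prod_{\alpha>0}\vartheta(\alpha),\qquad \Theta=\prod_i\frac1{\gamma(\frac12+\ell_i)\gamma(\frac12-\ell_i)},\qquad w_0=\frac{\delta\delta^*}{\Theta},$$
$$\Delta(y)=\tfrac12\sum_i|\xi_i(y)|-\sum_{\alpha>0}|\alpha(y)|,\qquad \Pi=\{\chi\in\mathfrak t_{\mathbb R}^*:\chi(y)<\Delta(y)\text{ for all real }y\ne0\}.$$
Thus $w_0$ is the integrand of the sphere partition function or of the Schur index. The theory is *good or ugly* if $\Delta(y)>0$ for all $y\neq0$, and *bad* otherwise [GW].

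### 1.3. Results

Let $\mathcal Q(\rho)$ be the cone of $W$-invariant holomorphic functions $Q$ on $X$ satisfying:

* **(Q1)** $h_\lambda w_0Q\ge0$ almost everywhere on $C_{-\lambda/2}$, for every $\lambda\in Y$.
* **(Q2)** In 3d, $Q$ is a finite linear combination of functions $e^{2\pi\mathrm i\chi(z)}$ with $\chi\in\Pi$.

Set
$$\tau_Q(a)=\int_{C_0}a_0\,w_0\,Q\,dz .$$
Then $\tau_1$ is the sphere trace in 3d and the Schur trace in 4d.

**Theorem A.** *Let $G$, $N$ and the conjugation $\rho$ be arbitrary, and let all masses be small. Then $Q\mapsto\tau_Q$ is a bijection from $\mathcal Q(\rho)\setminus\{0\}$ onto the set of positive traces. Every nonzero semipositive trace is positive.*

*The map $a\mapsto(a_\lambda)$ identifies the Hilbert completion of $\mathcal A$ for $\tau_Q$ with*
$$\bigoplus_{\lambda\text{ dominant}}L^2\big(C_{-\lambda/2},\,|W\lambda|\,h_\lambda w_0Q\,dz\big)^{W_\lambda}.$$
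*For $p\in\Lambda$, left multiplication by $p$ and right multiplication by $\rho(p)$ have normal, mutually adjoint closures.*

For other masses we factor $\Theta$. Write $\xi_i=k\beta$ with $k\ge1$ and $\beta\in Y^\vee$ primitive. Replace $\ell_i$ by the forms $\beta+b'$ with
$$kb'\in b_i+\{-\tfrac{k-1}2,-\tfrac{k-3}2,\dots,\tfrac{k-1}2\}.$$
In 4d, both $b'$ and this condition are taken modulo $\varpi$. The replacement changes $P_\lambda$ and $\Theta$ only by nonzero constants. Write $\Theta=\Theta_s\Theta_l$, where $\Theta_l$ collects the factors for which $b'$ is not small. The mass $b_i$ is small if and only if all the resulting $b'$ are.

**Theorem B.** *Let the masses and the conjugation be arbitrary.*

1. *Every semipositive trace $\tau$ determines an element $Q\in\mathcal Q(\rho)$, its density. The trace is positive if and only if $Q\ne0$. Two semipositive traces with the same density agree on a nonzero two-sided ideal.*
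2. *Suppose that every $\xi_i$ proportional to a root has small mass. Then the semipositive traces are exactly the sums $\tau_Q+\tau'$, where $Q\in\mathcal Q(\rho)$, the quotient $Q/\Theta_l$ is holomorphic, and $\tau'$ is degenerate. This decomposition is unique.*

The hypothesis of (2) is vacuous for tori and for quivers without loops. Degenerate traces factor through proper quotients of $\mathcal A$. We do not classify them for large masses; that problem contains the spherical unitary dual of $SL_n(\mathbb C)$.

Call the masses *Hermitian* if an involution of the summands of $N$ takes each summand of mass $b$ to an isomorphic summand of mass $-\bar b$. Imaginary masses are Hermitian. For Hermitian masses there is a *standard conjugation* $\rho_{\rm st}$, constructed in Lemma 7.1. It satisfies $\rho_{\rm st}^2=\operatorname{Ad}w_0$.

**Theorem C (4d).** *For every $G$ and $N$, every $0<q<1$ and all small Hermitian masses, the Schur trace is positive for $\rho_{\rm st}$. It is the only positive trace up to scale.*

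*More generally, suppose that $\mathcal A$ is simple and $\rho$ is a conjugation with $\rho^2=\operatorname{Ad}w_0$. Then, whatever the masses, there is at most one positive trace up to scale.*

In particular, the normalized Schur correlation functions depend only on the abstract pair $(\mathcal A,\rho_{\rm st})$. Any duality that identifies two such pairs preserves them.

In 3d we also allow twists. For $\zeta\in\mathfrak t^*_{\mathbb R}$ even on all coroots, let $\rho_\zeta(r^\lambda)=e^{\pi\mathrm i\zeta(\lambda)}\rho_{\rm st}(r^\lambda)$. Put $\Sigma_\zeta=\Pi\cap(\zeta+2Y^\vee)$.

**Theorem D (3d).** *A bad theory has no positive trace, for any masses and any conjugation. For small Hermitian masses the following hold.*

1. *The positive traces for $\rho_\zeta$ are the $\tau_Q$ with $Q=e^{2\pi\mathrm i\zeta(z)}R(e^{2\pi\mathrm iz})$. Here $R\neq0$ is a Laurent polynomial, nonnegative on the split real torus $T(\mathbb R)$, such that $Q$ is $W$-invariant with exponents in $\Pi$.*
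2. *Such traces exist if and only if $\Sigma_\zeta\ne\emptyset$. The dimension of their cone is the number of $W$-orbits in $(\zeta+Y^\vee)\cap\operatorname{conv}\Sigma_\zeta$.*
3. *In a good or ugly theory the sphere trace is positive for $\rho_{\rm st}$ and spans an extreme ray. It is the only positive trace up to scale if and only if $\Pi\cap2Y^\vee=\{0\}$.*

### 1.4. Method

That each $\tau_Q$ is a positive trace follows by shifting contours. This idea comes from [DFPY, G1, GT, EKRS, K2, K3]. The main work is the converse.

For nonabelian $G$, a trace need not vanish on the terms with $\lambda\neq0$, so the abelian method does not apply directly. We first construct a meromorphic weight $w$ that computes $\tau$ on sufficiently divisible elements. We then prove a Bessel inequality, valid on all of $\mathcal A$:
$$\tau(a\rho(a))\ \ge\ \sum_{\lambda}\int_{C_{-\lambda/2}}|a_\lambda|^2h_\lambda w\,dz .$$
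Monopole operators have poles on these contours. Since their norms are finite, $w$ must be divisible by $\delta^2$. This makes the right side come from a trace. The difference of the two sides is then a degenerate trace, and it vanishes when $\mathcal A$ is simple.

## 2. The algebra

A *wall* is the image in $X$ of a hyperplane $\{\beta=c\}$ with $\beta\in Y^\vee$ primitive. *Root walls* are the components of the divisors $[\alpha+k]=0$, for $\alpha\in\Phi$ and $k\in\mathbb Z$. They are exactly the zeros of $\delta$, and these zeros are simple. The divisor of $\Theta$ is $Y$-periodic, and each $\Theta/P_\lambda$ is holomorphic.

For $f\in\mathbb K^{W_\lambda}$ put
$$M_\lambda(f)=\sum_{v\in W/W_\lambda}v(f)\,r^{v\lambda},\qquad e_\lambda=\prod_{\alpha\in\Phi}\ \prod_{0\le k<\alpha(\lambda)}[\alpha+k].$$

Let $\tilde{\mathcal A}$ be the Coulomb branch algebra with indeterminate masses. We use three standard facts about abelianization. See [BFN, §§5–6, in particular Remark 5.23], and [FT, §8] for the K-theoretic version of the construction.

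* Elements of $\tilde{\mathcal A}$ are $W$-invariant, and their coefficients $a_\lambda$ are regular off the root walls.
* The embedding in difference operators factors through the algebra of the pure theory $N=0$.
* Over the ring of masses, $\tilde{\mathcal A}$ is spanned by dressed monopole operators. For each dominant $\lambda$ and $f\in\mathcal O^{W_\lambda}$ there is one of the form $M_\lambda(f/e_\lambda)+\sum_{|\mu|<|\lambda|}a_\mu r^\mu$.

The next description is Klyuev's [K3, Theorem 3.1]. We include a proof covering both cases.

**Proposition 2.1.** *The algebra $\tilde{\mathcal A}$ consists of the $W$-invariant operators $\sum a_\lambda r^\lambda$ such that:*

* **(R1)** *each $a_\lambda$ is regular except for at most simple poles on root walls;*
* **(R2)** *$a_\lambda E_\lambda+a_{\lambda'}E_{\lambda'}$ has no pole along $[\alpha+k]=0$, where $\lambda'=s_\alpha\lambda+k\alpha^\vee$.*

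*For every specialization of the masses:*

* **(A1)** *$\mathcal B^W\subset\mathcal A\subset\mathcal D^W$, and every $a\in\mathcal A$ satisfies (R1);*
* **(A2)** *as $a$ runs over the elements of $\mathcal A$ supported on $\{|\mu|\le|\lambda|\}$, the coefficient $a_\lambda$ runs over $e_\lambda^{-1}\mathcal O^{W_\lambda}$.*

*Proof.* Consider the fixed locus, in the affine Grassmannian, of a generic point of a component of $[\alpha+k]=0$. It is a disjoint union of points $t^\lambda$ with $\lambda=\lambda'$ and of projective lines joining $t^\lambda$ to $t^{\lambda'}$. The lines have tangent weights $\pm(\alpha+k)$. By the localization theorem for the pure theory, the functions $a_\lambda E_\lambda$ have at most simple poles and satisfy (R2). The masses are indeterminates, so $E_\lambda$ vanishes on no root wall. This gives (R1).

Conversely, let $a$ satisfy the conditions, and let $\lambda$ have maximal length in its support. Suppose $a_\lambda$ has a pole along $[\alpha+k]=0$, with the sign chosen so that $\alpha(\lambda)\ge0$. By (R2), $\lambda'\ne\lambda$ and $|\lambda'|\le|\lambda|$. This means $0\le k<\alpha(\lambda)$. Hence $e_\lambda a_\lambda$ is regular. Subtract dressed monopole operators and use induction.

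The leading terms of the dressed monopole operators remain independent under specialization. This gives injectivity and (A2). Elements of $\mathcal B^W$ lift to operators without poles, which gives (A1). ∎

The algebra $\Lambda\otimes\Lambda$ acts on $\mathcal D$ by $(p\otimes p')a=pap'$. An element $\kappa$ multiplies $a_\lambda$ by a function $\kappa_\lambda\in\mathcal O^{W_\lambda}$, where $(p\otimes p')_\lambda=p(z)p'(z+\lambda)$.

**Lemma 2.2.** *If $\mu\notin W\lambda$, there is a $\kappa$ with $\kappa_\mu=0$ and $\kappa_\lambda\ne0$. The functions $\kappa_\lambda$ generate the field $\mathbb K^{W_\lambda}$.*

*Proof.* An identity $vz+\mu=v'(z+\lambda)$ on $X$, with $v,v'\in W$, forces $v=v'$ and $\mu=v\lambda$. So the images of the finite maps $z\mapsto(z,z+\lambda)$ in $(X/W)^2$ are distinct for distinct orbits. They are closed, irreducible and of equal dimension, which gives the first claim. The same observation shows that an element of $W$ fixing every $\kappa_\lambda$ fixes $\lambda$. The second claim follows by Galois theory. ∎

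Let $\sigma$ be the antilinear involution of $\mathcal D$ given by $\sigma(fu^\lambda)=f^*u^{-\lambda}$.

**Lemma 2.3.** *Every conjugation $\rho$ extends to a $W$-equivariant antilinear automorphism of $\mathcal D$ with $\rho|_{\mathbb K}=*$ and $\rho(r^\lambda)\in\mathcal O^\times r^{-\lambda}$.*

*Proof.* By (A1), $\mathcal D^W$ is the Ore localization of $\mathcal A$ at $\Lambda\setminus0$, so $\rho$ extends to it. The automorphism $\theta=\rho\sigma$ of $\mathcal D^W$ is a $\mathbb K^W$-bimodule map. By Lemma 2.2, it acts on each summand $M_\lambda(\mathbb K^{W_\lambda})$ by multiplying the coefficient by some nonzero $t_\lambda\in\mathbb K^{W_\lambda}$. These satisfy $t_{v\lambda}=v(t_\lambda)$.

Extend $\theta$ to the $\mathbb K$-bimodule map $fu^\lambda\mapsto t_\lambda fu^\lambda$. By Galois descent, $\mathcal D=\mathbb K\mathcal D^W=\mathcal D^W\mathbb K$. Hence the extension is multiplicative.

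So $\rho$ extends, and $\rho(r^\lambda)=t'_\lambda r^{-\lambda}$ with $t'_\lambda\in\mathbb K^{W_\lambda}$. Since $e_\lambda^*=e_{-\lambda}$, (A2) gives $t'_\lambda\mathcal O^{W_\lambda}=\mathcal O^{W_\lambda}$. Thus $t'_\lambda$ is a unit. ∎

Write $g=\rho^2$ and $g(r^\lambda)=g_\lambda r^\lambda$, with $g_\lambda\in\mathcal O^\times$. When $\lambda$ is understood, put $f^\dagger(z)=f^*(z+\lambda)$. Thus $f^\dagger=\bar f$ on $C_{-\lambda/2}$. Conjugating $h_\lambda^*=\rho(r^\lambda)g(r^\lambda)$ by $g(r^\lambda)$ gives $h_\lambda^\dagger=g_\lambda h_\lambda$. In particular, in 3d the constants $g_\lambda$ have modulus one.

Suppose that $w$ is meromorphic and that $h_\lambda w$ is real on $C_{-\lambda/2}$ for every $\lambda$. Then $w^*=w$ and $(h_\lambda w)^\dagger=h_\lambda w$. Hence
$$g_\lambda(z)\,w(z+\lambda)=w(z).\tag{2.1}$$
For $w\neq0$ this says $g=\operatorname{Ad}w$.

**Proposition 2.4.** *If all masses are small, then $\mathcal A$ is simple.*

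*Proof.* Let $J$ be a nonzero ideal of $\mathcal B$. The operations $a\mapsto af-f(z+\mu)a$ show that a nonzero element of $J$ with minimal support has just one term. Multiplying by a suitable $r^{-\lambda}$ gives $I:=J\cap\mathcal O\ne0$.

Suppose that $I$ vanishes at a point $z$. Since $r^\lambda Ir^{-\lambda}\subset I$, it also vanishes at $z+\lambda$ whenever $P_\lambda(z)\ne0$. The masses are small, so $P_\lambda(z)=0$ implies $\xi_i(\lambda)\,\xi_i(\operatorname{Re}z)<0$ for some $i$. Thus $P_\lambda(z)\neq0$ for all lattice points $\lambda$ in a nonempty open cone. The corresponding points $z+\lambda$ are Zariski dense, a contradiction. So $\mathcal B$ is simple.

Units of the graded domain $\mathcal B$ are homogeneous, so inner automorphisms act on $\mathcal O$ by translations. Hence every $v\ne1$ in $W$ is outer. The invariants of a simple $\mathbb C$-algebra under a finite group of outer automorphisms form a simple algebra [M, Chapter 2]. So $\mathcal B^W$ is simple. Clearing denominators by elements of $\Lambda$ shows that every nonzero ideal of $\mathcal A$ meets $\mathcal B^W$ nontrivially. It therefore contains $1$. ∎

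## 3. Analytic tools

A complex measure $\omega$ on $C_x$ is *rapid* if $\int e^{\epsilon|z|}d|\omega|<\infty$ for some $\epsilon>0$. In 4d this just means that $\omega$ is finite.

A function is *rapid over* an open set $B\subset\mathfrak t_{\mathbb R}$ if it is holomorphic for $\operatorname{Re}z\in B$ and decays exponentially, uniformly for $\operatorname{Re}z$ in compact subsets of $B$. In 4d only holomorphy is required.

In 3d, the *generating series* of a functional $L$ on $\mathcal O$ is the formal series $L(e^{\eta(z)})$ in $\eta\in\mathfrak t^*$.

**Lemma 3.1.**

(a) *A rapid measure annihilating $\mathcal O$ is zero. If $\omega\ge0$ is rapid, then $\mathcal O$ is dense in $L^2(\omega)$.*

(b) *Suppose $L(ff^\dagger)\ge0$ for all $f\in\mathcal O$. In 3d, suppose also that the generating series converges near $0$. Then $L$ is given by a positive rapid measure on $C_{-\lambda/2}$.*

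(c) *Suppose $L$ is given by a rapid measure on each of $C_{x_1},\dots,C_{x_m}$. Let $B$ be the interior of the convex hull of the $x_j$. Then there is a unique function $\psi$, rapid over $B$, with $L(f)=\int_{C_x}f\psi\,dz$ for all $x\in B$ and $f\in\mathcal O$.*

(d) *Given $0\ne F\in\mathbb C[\mathfrak t]$ and $\epsilon>0$, there is a constant $C$ with $|f(z)|\le C\max_{|z'-z|\le\epsilon}|F(z')f(z')|$ for every $z$ and every $f$ holomorphic near this ball. In particular, a holomorphic $f$ is rapid if $Ff$ is.*

(e) *A meromorphic function integrable on $C_x$ has no pole along a wall $\{\beta=c\}$ with $\operatorname{Re}c=\beta(x)$.*

*Proof.* (a) In 4d this is uniqueness of Fourier coefficients. In 3d the Fourier transform is holomorphic in a tube and has zero Taylor series at $0$. For density, apply this to $\bar f\omega$ with $f\perp\mathcal O$. This measure is rapid by Cauchy–Schwarz.

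(b) In 4d this is the Herglotz–Bochner theorem. In 3d we use Nussbaum's theorem [N]: a functional on $\mathbb R[y_1,\dots,y_d]$ that is nonnegative on squares, and satisfies $\sum_kL(y_j^{2k})^{-1/2k}=\infty$ for every $j$, is given by a positive measure. In real coordinates on $C_{-\lambda/2}$, convergence gives $L(y_j^{2k})\le C^{2k+1}(2k)!$. So the theorem applies. The same bound shows that the measure is rapid.

(c) In 3d, the function $U(\eta)=\int e^{\eta(z)}d\omega_j$ is holomorphic for $|\operatorname{Im}\eta|<\epsilon$. Its Taylor series is determined by $L$, so it does not depend on $j$. Therefore
$$|U(\eta)|\le C\exp\min_j\operatorname{Re}\eta(x_j).$$
The inverse transform $\psi(z)=\int_{\mathfrak t^*_{\mathbb R}}U(\eta)e^{-\eta(z)}d\eta$, with the dual Haar measure, is thus holomorphic over $B$. Small imaginary shifts of $\eta$ show that it is rapid. Fourier inversion gives the formula for $L$. In 4d use $\psi=\sum_{\chi\in Y^\vee}L(q^{\chi})q^{-\chi}$, suitably normalized, with the same estimate. Uniqueness follows from (a).

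(d) Let $n=\deg F$. Choose a vector $e$ of length $\epsilon$ at which the top-degree part of $F$ is nonzero. Apply the maximum principle on $|t|\le1$ to $f(z+te)\,t^n\overline{F(z+e/\bar t)}$.

(e) The wall meets $C_x$ in a real hypersurface of $C_x$, which is maximally real in the wall. So near some point of this intersection the function, if nonzero, is a unit times $(\beta-c)^m$. Integrability forces $m\ge0$. ∎

## 4. The weight of a semipositive trace

In Sections 4 and 5 the masses are arbitrary and $\tau$ is a semipositive trace. The form $\langle a,a'\rangle=\tau(a\rho(a'))$ is Hermitian and satisfies
$$\langle ac,a'\rangle=\langle a,\rho^{-1}(c)a'\rangle,\qquad\langle ca,a'\rangle=\langle a,a'\rho(c)\rangle.\tag{4.1}$$
So its radical is a two-sided ideal, on which $\tau$ vanishes.

Define $L:\mathcal B\to\mathbb C$ by $L(a)=\tau\big(|W|^{-1}\sum_vv(a)\big)$. Then $L(aa')=L(a'g(a))$ whenever $a$ or $a'$ is $W$-invariant.

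Let $I_\mu\subset\mathcal O$ be the ideal generated by the functions $p(z+\mu)-p(z)$, $p\in\Lambda$. It is nonzero for $\mu\ne0$. Commuting with $p$ gives $L(I_\mu r^\mu)=0$. Put
$$J_\lambda=\prod_{\nu\in W\lambda\setminus\{\lambda\}}I_{\lambda-\nu}\ne0 .$$
Let $f\in J_\lambda\cap\mathcal O^{W_\lambda}$ and $f'\in\mathcal O^{W_\lambda}$. Then $L$ kills all terms of $fr^\lambda\rho(M_\lambda(f'))$ of nonzero degree. Hence
$$\langle M_\lambda(f),M_\lambda(f')\rangle=|W\lambda|\,L(ff'^\dagger h_\lambda).\tag{4.2}$$

The next argument adapts [K2, Theorem 3.2].

**Lemma 4.1.** *In 3d, the generating series $U$ of $L|_{\mathcal O}$ converges near $0$.*

*Proof.* Let $p(z)=(z,z)$. For $\lambda\ne0$ put
$$R_\lambda=P_\lambda\prod_{\nu\in W\lambda\setminus\{\lambda\}}\big(p(z+\lambda-\nu)-p(z)\big)\big(p(z+\lambda)-p(z+\nu)\big).$$
Apply $L(aa')=L(a'g(a))$ to $a=fr^\lambda$ and $a'=M_{-\lambda}(1)$, with $f$ divisible by $R_\lambda/P_\lambda$. For $\nu\ne\lambda$, both $f(z)$ and $f(z-\nu)$ lie in $I_{\lambda-\nu}$. So only the terms of degree zero survive. We get $L(F)=g_\lambda L(F(z-\lambda))$ for all $F\in R_\lambda\mathcal O$. Equivalently,
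$$R_\lambda(\partial)\big[(1-g_\lambda e^{-\eta(\lambda)})U\big]=0 .$$

Each $R_\lambda$ is a product of affine forms with rational linear parts. These linear parts are nonzero at $\lambda$, because $(\lambda,\lambda-\nu)>0$. The common zero set of the top-degree parts of all the $R_\lambda$ is cut out by finitely many of them, say those for $\lambda_1,\dots,\lambda_m$. It is a finite union of rational subspaces containing no nonzero lattice point. So it lies in $\{0\}$.

For each $j$, the series $V=U\prod_k(1-g_{\lambda_k}e^{-\eta(\lambda_k)})$ is killed by a product of translates of $R_{\lambda_j}(\partial)$. These products generate an ideal of finite codimension in $\mathbb C[\partial]$. So $V$ is an exponential polynomial. Formal power series are faithfully flat over convergent ones, and therefore $U$ converges. ∎

For a finite set $S$ of regular coweights, let $B_S$ be the interior of the convex hull of $-S/2$. These sets exhaust $\mathfrak t_{\mathbb R}$. Call a nonzero $F\in\mathcal O$ *$S$-admissible* if, for each $\lambda\in S$, it is divisible by $D_\lambda D_\lambda^\dagger P_\lambda$ for some nonzero $D_\lambda\in J_\lambda$.

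**Proposition 4.2.** *There is a $W$-invariant meromorphic function $w$ on $X$ with the following property. For every $S$-admissible $F$, the function $Fw$ is rapid over $B_S$, and*
$$L(Ff)=\int_{C_x}Ffw\,dz\qquad(f\in\mathcal O,\ x\in B_S).$$

*Proof.* For regular $\lambda$, (4.2) shows that $f\mapsto L(D_\lambda D_\lambda^\dagger h_\lambda f)$ is nonnegative on all $ff^\dagger$. By Lemmas 4.1 and 3.1(b), it is given by a rapid measure on $C_{-\lambda/2}$. Hence so is $L(F\,\cdot)$, for each $\lambda\in S$.

Lemma 3.1(c) gives a function $\psi$ over $B_S$. Set $w=\psi/F$. To see that two choices $(S,F)$ and $(S',F')$ agree, compare both with $(S\cup S',FF')$ and use uniqueness. So these functions glue. Uniqueness also gives $W$-invariance. ∎

We call $w$ the *weight* of $\tau$, and $Q=w/w_0$ its *density*. By Lemma 3.1(a), $w$ is the only $W$-invariant meromorphic function for which some nonzero $F\in\Lambda$ makes $Fw\,dz$ a rapid measure on $C_0$ representing $\tau(F\,\cdot)|_\Lambda$. In particular, the weight is additive in $\tau$.

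**Proposition 4.3 (Bessel inequality).** *For every $\lambda$, we have $h_\lambda w\ge0$ almost everywhere on $C_{-\lambda/2}$. For every $a\in\mathcal A$,*
$$\langle a,a\rangle\ \ge\ \sum_{\lambda\in Y}\int_{C_{-\lambda/2}}|a_\lambda|^2h_\lambda w\,dz.\tag{4.3}$$
*Moreover, for all $p$ in some nonzero ideal of $\Lambda$ and all $a\in\mathcal A$,*
$$\langle a,p\rangle=\int_{C_0}a_0\,\bar p\,w\,dz.\tag{4.4}$$

*Proof.* Fix $\lambda$. Choose $S$ with $-\lambda/2\in B_S$, and an $S$-admissible $D\in\Lambda\cap J_\lambda$. The measure $\omega=|D|^2h_\lambda w\,dz$ on $C_{-\lambda/2}$ is rapid and $W_\lambda$-invariant. By (4.2),
$$\langle M_\lambda(Df),M_\lambda(Df')\rangle=|W\lambda|\int f\,\overline{f'}\,d\omega\qquad(f,f'\in\mathcal O^{W_\lambda}).$$
Since $\mathcal O^{W_\lambda}$ is dense in $L^2(|\omega|)^{W_\lambda}$, semipositivity gives $\omega\ge0$.

Let $\mathcal H$ be the separated completion of $\mathcal A$, and let $H_\lambda=L^2(C_{-\lambda/2},|W\lambda|h_\lambda w\,dz)^{W_\lambda}$. The subspace $D\mathcal O^{W_\lambda}$ is dense in $H_\lambda$. So $M_\lambda$ extends from this subspace to an isometry $\iota_\lambda:H_\lambda\to\mathcal H$. We claim that
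$$\iota_\lambda^*a=a_\lambda\quad\text{for every }a\in\mathcal A.\tag{4.5}$$

Put $\psi=\iota_\lambda^*a$. By Lemma 2.2, there is $\kappa\in\Lambda\otimes\Lambda$ with $\kappa_\lambda\ne0$ that kills all terms of $a$ outside $W\lambda$. After multiplying $\kappa$ by a nonzero element of $\Lambda\otimes1$, we also have $\kappa_\lambda a_\lambda\in D\mathcal O^{W_\lambda}$. Thus $\kappa a=\iota_\lambda(\kappa_\lambda a_\lambda)$.

By (4.1), $\kappa$ has the formal adjoint $\kappa^\sharp$, where $(p\otimes p')^\sharp=p'^*\otimes p^*$. We have $(\kappa^\sharp)_\lambda=\kappa_\lambda^\dagger$. So for $f\in\mathcal O^{W_\lambda}$,
$$\langle\kappa_\lambda a_\lambda,Df\rangle_{H_\lambda}=\langle\kappa a,M_\lambda(Df)\rangle=\langle a,M_\lambda(\kappa_\lambda^\dagger Df)\rangle=\langle\psi,\kappa_\lambda^\dagger Df\rangle_{H_\lambda}.$$
Hence the $W_\lambda$-invariant measure $\kappa_\lambda(a_\lambda-\psi)\bar Dh_\lambda w\,dz$ annihilates $\mathcal O$. It is rapid, by Cauchy–Schwarz for the term containing $\psi$. So it vanishes. Since $\kappa_\lambda D\neq0$ almost everywhere, (4.5) follows.

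By (4.5), the isometries $\iota_\lambda$ for distinct dominant $\lambda$ have orthogonal images. Bessel's inequality now gives (4.3). Formula (4.4) is the case $\lambda=0$ of (4.5). ∎

## 5. Poles, zeros and growth of the weight

**Proposition 5.1.** *The density $Q$ belongs to $\mathcal Q(\rho)$.*

*Proof.* We may assume $w\ne0$. We have already proved $W$-invariance and (Q1). By (2.1), the divisor of $\Theta w$ is $Y$-periodic.

*Step 1: $\Theta w$ is holomorphic.* Fix finitely many generators of $\Lambda$. For each $\mu\neq0$, one of them has $p(z+\mu)-p(z)\ne0$. These differences have bounded degree in 3d and bounded Newton polytope in 4d. So we can choose nonzero $D_\lambda\in J_\lambda$ whose number of irreducible factors is bounded independently of $\lambda$.

Fix $S$ with $0\in B_S$. For $n\ge1$, the function
$$\operatorname{lcm}_{\lambda\in nS}(P_\lambda)\prod_{\lambda\in nS}D_\lambda D_\lambda^\dagger$$
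is $nS$-admissible, and its first factor divides $\Theta$. So the poles of $\Theta w$ over $nB_S$ lie on a bounded number of irreducible algebraic hypersurfaces. The bound does not depend on $n$.

Letting $n\to\infty$, we see that the whole polar set is a proper algebraic subset of $X$. It is $Y$-invariant, and every $Y$-orbit is Zariski dense. So it is empty.

*Step 2: $\Theta w$ vanishes twice on every root wall $H$.* By periodicity we may assume $H\subset\{[\alpha+k]=0\}$ with $k\ge1$. Take $\lambda=k\alpha^\vee$. Then $[\alpha+k]$ divides $e_\lambda$. By (A2), there is $a\in\mathcal A$ with $a_\lambda=1/e_\lambda$.

By (4.3), the function $h_\lambda w/(e_\lambda e_\lambda^\dagger)$ is integrable on $C_{-\lambda/2}$. On this contour $\operatorname{Re}\alpha=-k$. So by Lemma 3.1(e), the function has no pole along $H$. The map $z\mapsto-\bar z-\lambda$ preserves $H$, so both $e_\lambda$ and $e_\lambda^\dagger$ vanish on $H$. Therefore
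$$\operatorname{ord}_H(\Theta w)\ge\operatorname{ord}_H(P_\lambda w)\ge2 .$$
It follows that $Q=\Theta w/\delta\delta^*$ is holomorphic.

*Step 3: growth in 3d.* By (2.1), the entire function $\Theta w$ transforms under $Y$ by a unitary character. So it has a Fourier expansion $\sum c_\chi e^{2\pi\mathrm i\chi(z)}$ over a real coset of $Y^\vee$. Proposition 4.2 and Lemma 3.1(d) give
$$|\Theta w(x+\mathrm iy)|\le C\exp\Big(\pi\sum_i|\xi_i(y)|-\epsilon|y|\Big)$$
for $x$ in a fundamental domain. The same bound holds for $|c_\chi|e^{-2\pi\chi(y)}$. So $c_\chi\ne0$ implies $\chi(y)<\frac12\sum_i|\xi_i(y)|$ for all $y\neq0$. In particular, the expansion is finite.

A quotient of Laurent polynomials that is holomorphic on the torus is a Laurent polynomial. Hence $Q$ also has a finite expansion. Newton polytopes add under multiplication, and that of $\delta\delta^*$ has support function $\sum_{\alpha>0}|\alpha(y)|$. So the exponents of $Q$ lie in $\Pi$. ∎

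The next lemma is needed only when some masses are not small.

**Lemma 5.2.** *If a wall $H$ is not parallel to a root wall, then $\Theta_sw$ has no pole along $H$.*

*Proof.* Write $H=\{\beta=c\}$. By periodicity and a change of sign, we may assume $-\frac12\le\operatorname{Re}c\le0$. Applying (4.3) to $M_\lambda(1)$ shows that $P_\lambda w$ is integrable on $C_{-\lambda/2}$ for every $\lambda$. If $\operatorname{Re}c=0$, apply Lemma 3.1(e) with $\lambda=0$.

Now let $\operatorname{Re}c<0$. If $\beta(\lambda)=0$, then $P_\lambda$ does not vanish on $H$. If $\beta(\lambda)=1$, the primitive forms $\pm\beta+b'$ contribute the factors $[\pm(\beta+\frac12)+b']$ to $P_\lambda$. Such a factor can vanish on $H$ only if $b'$ is small. In both cases
$$\operatorname{ord}_HP_\lambda\le\operatorname{ord}_H\Theta_s.$$
If $\operatorname{Re}c=-\frac12$, apply Lemma 3.1(e) with $\beta(\lambda)=1$.

Finally, let $-\frac12<\operatorname{Re}c<0$. Since $\beta$ is not proportional to a root, there is an affinely spanning finite set $S$ of regular coweights with $\beta(S)=\{0,1\}$. The wall $H$ meets the tube over $B_S$.

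For $\mu\ne0$, the zero set of $I_\mu$ is $\bigcup_{v\ne1}\{vz=z+\mu\}$. Its components of codimension one come from reflections, so they are parallel to root walls. We can therefore choose $D_\lambda\in J_\lambda$ so that $D_\lambda D_\lambda^\dagger$ does not vanish identically on $H$. Then $F=\operatorname{lcm}_{\lambda\in S}(P_\lambda)\prod_{\lambda\in S}D_\lambda D_\lambda^\dagger$ is $S$-admissible, and $\operatorname{ord}_HF\le\operatorname{ord}_H\Theta_s$. Apply Proposition 4.2. ∎

## 6. Proofs of Theorems A and B

**Proposition 6.1.** *Let $0\ne Q\in\mathcal Q(\rho)$ with $Q/\Theta_l$ holomorphic, and put $w=w_0Q$. Then $\tau_Q$ is a positive trace with density $Q$, and equality holds in (4.3).*

*Proof.* For $a,a'\in\mathcal A$ we have $(aa')_0w=\sum_\lambda\Psi_\lambda$, where
$$\Psi_\lambda=a_\lambda(z)\,a'_{-\lambda}(z+\lambda)\,P_\lambda w=\big(\delta\delta^*a_\lambda(z)a'_{-\lambda}(z+\lambda)\big)\cdot\frac{P_\lambda}{\Theta_s}\cdot\frac Q{\Theta_l}.$$
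The first factor is holomorphic by (R1), and the third by assumption.

The zeros of $\Theta_s$ are the divisors $[\beta+b'+j]=0$ with $b'$ small and $j\in\frac12+\mathbb Z$. Such a divisor meets the tube over the segment $[-\lambda,0]$ only if $j$ lies between $0$ and $\beta(\lambda)$. In that case the corresponding factor occurs in $P_\lambda$. So $\Psi_\lambda$ is holomorphic over a neighborhood of the segment.

It is also rapid there. Indeed, in 3d, over any bounded set, a nonzero polynomial multiple of $1/\Theta$ is holomorphic and bounded by a polynomial times $e^{-\pi\sum|\xi_i(\operatorname{Im}z)|}$. By (Q2), the same multiple of $w$ is rapid. Now use Lemma 3.1(d).

Thus $\tau_Q$ is well defined, and we may shift contours. By (2.1), $g=\operatorname{Ad}w$. Also $P_{-\lambda}(z)=P_\lambda(z-\lambda)$. Hence
$$(a'g(a))_0\,w=\sum_\lambda\Psi_\lambda(z-\lambda).$$
Shifting from $C_0$ to $C_{-\lambda}$ proves the trace identity.

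For $a'=\rho(a)$ we have $\Psi_\lambda=a_\lambda a_\lambda^\dagger h_\lambda w$. Shifting to $C_{-\lambda/2}$ gives equality in (4.3). Positivity follows from (Q1). The weight of $\tau_Q$ is $w$, by the characterization following Proposition 4.2. ∎

**Proof of Theorem B.** (1) The density lies in $\mathcal Q(\rho)$ by Proposition 5.1. If $Q\ne0$, then $\tau$ is positive by (4.3). If $Q=0$, then $\tau$ is degenerate by (4.4).

By (4.4), two semipositive traces with the same density agree on $\mathcal Ap^*$ for some nonzero $p\in\Lambda$. By the trace identity they agree on $\mathcal Ap^*\mathcal A$.

(2) By hypothesis, no wall in the divisor of $\Theta_l$ is parallel to a root wall. So Lemma 5.2 shows that $Q/\Theta_l$ is holomorphic. By Proposition 6.1 and (4.3), $\tau'=\tau-\tau_Q$ is a semipositive trace. Its density is zero, so it is degenerate.

Conversely, every sum $\tau_Q+\tau'$ as in the statement is semipositive and has density $Q$. This also proves uniqueness. ∎

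**Proof of Theorem A.** Here $\Theta_l=1$, and $\mathcal A$ is simple by Proposition 2.4. A degenerate trace has nonzero radical, so it is zero. The classification follows from Theorem B.

Equality in (4.3) gives $\mathcal H=\bigoplus_{\lambda\text{ dominant}}\iota_\lambda H_\lambda$. On $H_\lambda$, left multiplication by $p$ acts as multiplication by $p(z)$. Right multiplication by $p^*$ acts as multiplication by $p^\dagger(z)=\overline{p(z)}$. Apply Lemma 3.1(a) to $(1+|p|^2)\omega$, with $\omega$ as in the proof of Proposition 4.3. It shows that $D\mathcal O^{W_\lambda}$ is a core for both maximal multiplication operators. These operators are normal and mutually adjoint. ∎

## 7. The Schur and sphere traces

Assume that the masses are Hermitian, and put
$$\phi=\delta\prod_i\gamma(\tfrac12+\ell_i),\qquad\rho_{\rm st}(a)=\phi\,\sigma(a)\,\phi^{-1}.$$
Then $\phi\phi^*=w_0$. This definition is modeled on the spherical vectors of [G1, GT].

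**Lemma 7.1.** *The maps $\rho_{\rm st}$ and $\rho_\zeta$ are conjugations of $\mathcal A$. For $\rho_{\rm st}$ we have $\rho_{\rm st}^2=\operatorname{Ad}w_0$, and $h_\lambda w_0\ge0$ on $C_{-\lambda/2}$.*

*Proof.* Work with indeterminate masses, and let $*$ send each mass to minus its partner under the involution of summands. The equation $\gamma(s+1)=[s]\gamma(s)$ and the quasi-periodicity of $\vartheta$ give $\rho_{\rm st}(r^\lambda)\in\mathcal O^\times r^{-\lambda}$. Also, $\phi$ is $W$-anti-invariant. So $\rho_{\rm st}$ preserves $W$-invariance and (R1). It is immediate that $\sigma$ preserves (R2).

The map $\operatorname{Ad}\phi$ multiplies the coefficient of $u^\lambda$ by $c_\lambda=\phi(z)/\phi(z+\lambda)$. This is a unit at the generic point of every root wall. We must check that $c_\lambda=c_{\lambda'}$ on $[\alpha+k]=0$.

Lift a component to the hyperplane $\alpha=-k+n\varpi$ in $\mathfrak t$, omitting $n\varpi$ in 3d. Let $s$ be the affine reflection in this hyperplane. Then
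$$s(z)+\lambda'=s_\alpha(z+\lambda)+n\varpi\alpha^\vee.$$
In 4d, $\phi$ is invariant under translation by $\varpi\alpha^\vee$, because the sum of the positive roots is even on coroots. Hence
$$c_{\lambda'}(sz)=-\frac{\phi(sz)}{\phi(z)}\,c_\lambda(z).$$
The prefactor equals $1$ on the hyperplane, since $\phi$ has a simple zero there.

Thus $\rho_{\rm st}$ and its inverse preserve $\tilde{\mathcal A}$, and they descend to Hermitian masses. The twist by $\zeta$ preserves (R2), because $\lambda'-\lambda\in\mathbb Z\alpha^\vee$. Finally, $\rho_{\rm st}^2=\operatorname{Ad}(\phi\phi^*)$, and
$$h_\lambda w_0=E_\lambda E_\lambda^\dagger\,\phi(z+\lambda)\,\phi^*(z)=(E_\lambda\phi^*)(E_\lambda\phi^*)^\dagger .\qquad∎$$

**Proof of Theorem C.** Suppose $\rho^2=\operatorname{Ad}w_0$. By (2.1), every $Q\in\mathcal Q(\rho)$ is $Y$-periodic. So it is a holomorphic function on the compact complex torus $X/Y$, and hence is constant.

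If $\mathcal A$ is simple, Theorem B(1) gives uniqueness up to scale. For $\rho_{\rm st}$, Lemma 7.1 gives $\mathcal Q(\rho_{\rm st})=\mathbb R_{\ge0}$. Now apply Theorem A. ∎

**Proof of Theorem D.** The function $\Delta$ is even. So $\Pi$ is empty for a bad theory and contains $0$ otherwise. The first assertion follows from Theorem B(1).

(1) For $\rho_\zeta$, equation (2.1) places the exponents of $Q$ in $\zeta+Y^\vee$. So $Q=e^{2\pi\mathrm i\zeta(z)}R(e^{2\pi\mathrm iz})$. By Lemma 7.1, (Q1) says that $e^{\pi\mathrm i\zeta(\lambda)}Q\ge0$ on $C_{-\lambda/2}$. This is equivalent to $R(e^{2\pi\mathrm iz})\ge0$ there. The map $z\mapsto e^{2\pi\mathrm iz}$ takes these contours onto the connected components of $T(\mathbb R)$. Apply Theorem A.

(2) A nonnegative Laurent polynomial has real coefficients, and the vertices of its Newton polytope lie in $2Y^\vee$. So $Q$ lies in the real span $V$ of the orbit sums with exponents in $(\zeta+Y^\vee)\cap\operatorname{conv}\Sigma_\zeta$.

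Conversely, $\operatorname{conv}\Sigma_\zeta\subset\Pi$. Let $R_0(t)=\sum_{\chi\in\Sigma_\zeta}t^{\chi-\zeta}$. On $T(\mathbb R)$ it dominates the absolute value of every monomial in its Newton polytope. So $\sum_{\chi\in\Sigma_\zeta}e^{2\pi\mathrm i\chi}$ is an interior point of the cone in $V$.

(3) Positivity and the uniqueness criterion follow from (1) and (2) with $\zeta=0$. If $1=R_1+R_2$ with both terms nonnegative on $T(\mathbb R)$, then both are bounded there. So both are constant. ∎

**Examples (3d, standard conjugation, small Hermitian masses).**

* **$GL_k$ with $n$ fundamentals.** The polytope $\Pi$ is the cube $|\chi_a|<\frac n2-k+1$. Positive traces exist exactly when $n\ge2k-1$. Their cone has dimension $\binom{4m+k}{k}$, where $m$ is the largest integer with $2m<\frac n2-k+1$. The sphere trace is the unique positive trace exactly when $2k-1\le n\le2k+2$.
* **$SL_2$ with $n\geq3$ doublets.** This is the $D_n$ singularity. Here $\Pi=(2-n,n-2)$, and the cone has dimension $2\lfloor\frac{n-3}2\rfloor+1$. Uniqueness holds exactly for $n=3,4$.
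* **Good or ugly balanced quivers.** Each coordinate coweight has $\Delta=1$. So $\Pi\cap2Y^\vee=\{0\}$, and the sphere trace is the unique positive trace.
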